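\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem*{result}{Statement of main results}
\newtheorem*{structure}{Structure of the paper}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Normalized solutions to the CSS system: a short proof]{Normalized solutions to the Chern-Simons-Schr\"odinger system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gou and Zhang proved that, in the mass subcritical case and for small mass, minimizing sequences for the Chern-Simons-Schr\"odinger energy are compact up to translations. We derive this theorem from a single dilation, under which the indefinite part of the magnetic energy scales exactly like the mass. The proof covers every mass $c\le 4\pi$, whatever the subcritical exponent and the coupling constant. The same dilation gives the existence of ground states in the mass supercritical case for $c\le 4\pi/(p-2)$.

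\medskip
\noindent{\it Keywords:} Chern-Simons-Schr\"odinger system; Normalized solutions; Minimizing sequences; Scaling.

\smallskip
\noindent{\it MSC:} 35J20, 35Q55, 35A15.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with standing waves $e^{i\alpha t}u(x)$ of the planar Chern-Simons-Schr\"odinger system of Jackiw and Pi \cite{JP}, with a power nonlinearity. The profile $u:\R^2\to\mathbb C$ solves
\begin{align}\label{system}
\left\{
\begin{aligned}
&-(D_1D_1+D_2D_2)u+A_0u+\alpha u=\lambda|u|^{p-2}u,\\
&\partial_1A_0=j_2,\qquad \partial_2A_0=-j_1,\qquad \partial_1A_2-\partial_2A_1=-\tfrac12|u|^2,
\end{aligned}
\right.
\end{align}
where $\lambda>0$, $p>2$, $D_k=\partial_k+iA_k$ and $j_k=\im(\bar u\,D_ku)$. We work in the Coulomb gauge, in which $A=(A_1,A_2)$ and $A_0$ are given by
\begin{align}\label{fields}
A=A(u):=K*|u|^2,\qquad A_0=-2(K_1*j_1+K_2*j_2),\qquad K(x):=\frac{(x_2,-x_1)}{4\pi|x|^2}.
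\end{align}
A normalized solution of mass $c>0$ is a weak solution of \eqref{system}-\eqref{fields}, for some $\alpha\in\R$, that lies in
\begin{align}\label{mass}
S(c):=\{u\in H^1(\R^2):\|u\|_2^2=c\}.
\end{align}
Such solutions arise as critical points on $S(c)$ of the energy
$$
E(u):=\frac12\|Du\|_2^2-\frac\lambda p\|u\|_p^p,\qquad Du:=\nabla u+iA(u)u.
$$

For real radial functions, normalized solutions were studied by Byeon, Huh and Seok \cite{BHS} and by Li and Luo \cite{LL}. Gou and Zhang \cite{GZ} treated complex-valued functions without symmetry. In this setting the embedding into $L^p$ is not compact, and the energy contains a nonlocal term of indefinite sign. Later, Shen and Squassina \cite{SS} considered real solutions for mass supercritical nonlinearities of exponential growth, and Ataei, Lundholm and Nguyen \cite{ALN} studied the sharp interpolation inequality that governs the case $p=4$.

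\begin{result}
For $2<p<4$ consider the problem
\begin{align}\label{gmin}
m(c):=\inf_{u\in S(c)}E(u).
\end{align}
Our purpose is to give a short proof of the following theorem. It is \cite[Theorem 1.1]{GZ}, with the unspecified small threshold there replaced by $4\pi$.
\end{result}

\begin{thm}\label{main}
Assume $2<p<4$, $\lambda>0$ and $0<c\le4\pi$. Then every minimizing sequence for \eqref{gmin} has a subsequence which, after translations, converges in $H^1(\R^2)$ to a minimizer. In particular, \eqref{system}-\eqref{mass} has a solution.
\end{thm}

The difficulty is to prevent the mass from splitting. The proof in \cite{GZ}, which is the only earlier one known to us, adapts the method of \cite{CDSS}. It first proves weak subadditivity of $m$ by estimating the interaction of distant bumps. It then supposes that strict subadditivity fails along masses $c_n\to0$, selects an extremal splitting, and constructs minimizers for an auxiliary problem. The contradiction comes from the convergence of these minimizers and their Lagrange multipliers to those of the nonlinear Schr\"odinger equation.

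We replace all of these steps by one identity. For $u^\theta(x):=u(x/\sqrt\theta)$, whose mass is $\theta$ times that of $u$, we shall see that
\begin{align}\label{key}
\theta E(u)-E(u^\theta)=\frac{\theta-1}{2}\Big(\|\nabla u\|_2^2-\theta\|A(u)u\|_2^2\Big).
\end{align}
Both the $L^p$ term and the indefinite term have cancelled. One integration by parts shows that the right-hand side is positive if $\theta>1$ and $0<\|u^\theta\|_2^2\le4\pi$. In this range, therefore, spreading a function out lowers its energy per unit mass, and splitting cannot occur.

\begin{rem}
The dilation $u^\theta$ is a standard tool for local functionals, see \cite{Li1,Li2,Sh}. Monotonicity of the energy per unit mass was used for nonlocal functionals in \cite{BS}. The passage from such an inequality to compactness follows Lieb \cite{Lieb} and Br\'ezis and Lieb \cite{BL}. The point of this paper is that, because of \eqref{key}, this classical route is available for the Chern-Simons energy.
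\end{rem}

As a by-product we recover \cite[Theorem 1.5]{GZ}, again with an explicit threshold, and without Palais-Smale sequences. For $p>4$ let
$$
\gamma(c):=\inf_{u\in\mathcal M(c)}E(u),\qquad
\mathcal M(c):=\Big\{u\in S(c):\|Du\|_2^2=\frac{\lambda(p-2)}p\|u\|_p^p\Big\}.
$$
A ground state is a solution of least energy among the solutions of the same mass.

\begin{thm}\label{super}
Assume $p>4$, $\lambda>0$ and $0<c\le4\pi/(p-2)$. Then \eqref{system}-\eqref{mass} has a ground state, and its energy is $\gamma(c)$.
\end{thm}

\begin{rem}
We do not claim that the two thresholds are optimal. The results of \cite{GZ} on symmetry, multiplicity, dynamics and the case $p=4$ are not revisited here.
\end{rem}

\begin{structure}
Section \ref{prelim} collects the properties of the gauge field that we need. Theorem \ref{main} is proved in Section \ref{sub}, and Theorem \ref{super} in Section \ref{sup}. No result of \cite{GZ} is used.
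\end{structure}

\begin{notation}
Functions in $H^1(\R^2)$ are complex-valued, $\|\cdot\|_q$ is the norm of $L^q(\R^2)$, and integrals are over $\R^2$. Constants $C$ do not depend on $n$, and $o_n(1)$ tends to zero as $n\to\infty$. The map $D$ is nonlinear: $Dw$ always means $\nabla w+iA(w)w$.
\end{notation}

\section{Preliminary Results}\label{prelim}

We use three textbook facts, valid for $2<p<\infty$.
\begin{itemize}
\item[(a)] If $u\in H^1(\R^2)$ and $B$ is a bounded real vector field, then $|\nabla|u||\le|\nabla u+iBu|$ a.e. (the diamagnetic inequality \cite[Theorem 7.21]{LiLo}). Moreover, $\|u\|_p^p\le C\|u\|_2^2\|\nabla|u|\|_2^{p-2}$ (the Gagliardo-Nirenberg inequality).
\item[(b)] If $\{u_n\}$ is bounded in $H^1(\R^2)$ and $\liminf\|u_n\|_p>0$, then a subsequence converges, after translations, weakly in $H^1(\R^2)$ and a.e. to some $u\ne0$ (Lions' lemma \cite[Lemma I.1]{Li2} and Rellich's theorem).
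\item[(c)] If $u_n\to u$ weakly in $H^1(\R^2)$ and a.e., then $\|u_n\|_q^q=\|u\|_q^q+\|u_n-u\|_q^q+o_n(1)$ for $q=2$ and $q=p$ (the Br\'ezis-Lieb lemma \cite{BL}).
\end{itemize}
The kernel $K$ is in $L^{3/2}$ on the unit disc and in $L^3$ outside it. Hence Young's inequality gives
\begin{align}\label{young}
\big\||K|*f\big\|_\infty\le C(\|f\|_3+\|f\|_{3/2}),\qquad
\big\||K|*f\big\|_3\le C(\|f\|_{3/2}+\|f\|_1).
\end{align}
In particular, $A$ maps bounded subsets of $H^1(\R^2)$ to bounded subsets of $L^\infty(\R^2)$.

Next we record two scalings. Let $u_t(x):=tu(tx)$ and $u^\theta(x):=u(x/\sqrt\theta)$ for $t,\theta>0$. Since $K$ is homogeneous of degree $-1$, we have $A(u_t)(x)=tA(u)(tx)$ and $A(u^\theta)(x)=\sqrt\theta\,A(u)(x/\sqrt\theta)$. Thus
\begin{align}
\|u_t\|_2^2&=\|u\|_2^2, & \|u_t\|_p^p&=t^{p-2}\|u\|_p^p, & \|Du_t\|_2&=t\|Du\|_2,\label{scale1}\\
\|u^\theta\|_2^2&=\theta\|u\|_2^2, & \|u^\theta\|_p^p&=\theta\|u\|_p^p, & \|Du^\theta\|_2&=\|\nabla u+i\theta A(u)u\|_2.\label{scale2}
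\end{align}

With an additional factor $\sqrt{3/2}$, the following inequality is due to Lundholm and Rougerie \cite[Lemma A.1]{LR}, who used a three-body Hardy inequality. We obtain it from a pointwise bound, related to the Ahlfors-Beurling estimate for the Cauchy transform \cite{AB}.

\begin{lem}\label{hardy}
For every $u\in H^1(\R^2)$,
$$
\|A(u)u\|_2\le\frac{\|u\|_2^2}{4\pi}\,\|\nabla|u|\|_2.
$$
\end{lem}

\begin{proof}
Write $z=x_1+ix_2$. The function $z/\bar z$ belongs to $W^{1,1}_{loc}(\R^2)$, has modulus one, and satisfies
$$
K_1+iK_2=\frac1{4\pi i\,\bar z}=\frac1{8\pi i}\,(\partial_1-i\partial_2)\frac z{\bar z}.
$$
For $u\in C_0^\infty(\R^2)$, moving the derivative onto the real function $|u|^2$ gives
$$
\|A(u)\|_\infty\le\frac1{8\pi}\big\|\nabla|u|^2\big\|_1 .
$$
By \eqref{young} and density, this holds for all $u\in H^1(\R^2)$. Since $\|\nabla|u|^2\|_1\le2\|u\|_2\|\nabla|u|\|_2$, the lemma follows.
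\end{proof}

By (a), the factor $\|\nabla|u|\|_2$ is at most $\|\nabla u\|_2$ and at most $\|Du\|_2$. Consequently,
\begin{align}\label{coercive}
\|\nabla u\|_2\le\Big(1+\frac{\|u\|_2^2}{4\pi}\Big)\|Du\|_2,\qquad
\|u\|_p^p\le C\|u\|_2^2\|Du\|_2^{p-2}.
\end{align}

The next two lemmas are known, see \cite[Section 2]{GZ}, and we prove them to keep the paper self-contained. In the first one we split the vector $Du$ itself, which avoids expanding its square.

\begin{lem}\label{split}
Assume $u_n\to u$ weakly in $H^1(\R^2)$ and a.e., and let $w_n:=u_n-u$. Then
$$
\|Du_n\|_2^2=\|Du\|_2^2+\|Dw_n\|_2^2+o_n(1).
$$
\end{lem}

\begin{proof}
A bounded sequence in $L^q$, $1<q<\infty$, that tends to zero a.e. tends to zero weakly. Since $\{A(w_n)\}$ is bounded in $L^\infty$, it follows that $Dw_n\rightharpoonup0$ in $L^2$. Likewise,
\begin{align}\label{weak}
\int g\,|w_n|^r\,dx\to0\qquad\text{for } g\in L^3(\R^2) \text{ and } r\in\{3/2,\,2,\,3\}.
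\end{align}
It therefore suffices to show that
$$
Du_n-Du-Dw_n=iA(u)w_n+iA(w_n)u+2i\big(K*\re(\bar uw_n)\big)u_n
$$
tends to zero in $L^2$. By \eqref{weak}, $\bar uw_n\to0$ in $L^{3/2}\cap L^3$, so the last term tends to zero by \eqref{young}. For the other two, put $V:=|K|*|u|^2$, which is in $L^3$ by \eqref{young}. The $L^\infty$ bounds on $A(u)$ and $A(w_n)$, Fubini's theorem and \eqref{weak} give
\begin{align*}
\|A(u)w_n\|_2^2+\|A(w_n)u\|_2^2
&\le C\int V|w_n|^2+\big(|K|*|w_n|^2\big)|u|^2\,dx\\
&=2C\int V|w_n|^2\,dx\to0.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{EL}
The functional $E$ is of class $C^1$ on $H^1(\R^2)$, and its critical points on $S(c)$ solve \eqref{system}-\eqref{mass}.
\end{lem}

\begin{proof}
By \eqref{young}, the real-trilinear map $(f,g,h)\mapsto(K*\re(\bar fg))h$ is bounded from $(H^1)^3$ to $L^2$. Hence $E$ is of class $C^1$. The variation of $A(u)$ in a direction $v$ contributes to $E'(u)v$ the term
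$$
2\int j\cdot\big(K*\re(\bar uv)\big)\,dx=\int A_0\re(\bar uv)\,dx,
$$
where we used that $j\in L^1$ and that $K$ is odd. So a constrained critical point satisfies the first line of \eqref{system} weakly, with $\alpha$ a Lagrange multiplier. Testing with $v=i\phi u$, for real $\phi\in W^{1,\infty}$, gives $\int j\cdot\nabla\phi\,dx=0$, so $\operatorname{div}j=0$. The second line of \eqref{system} now follows from $\partial_1K_2-\partial_2K_1=-\frac12\delta_0$. Indeed, this gives the last equation directly, and
\[
\partial_1A_0=-2(\partial_1K_2-\partial_2K_1)*j_2=j_2,\qquad
\partial_2A_0=2(\partial_1K_2-\partial_2K_1)*j_1=-j_1.\qedhere
\]
\end{proof}

\section{The mass subcritical case}\label{sub}

In this section $2<p<4$. Since $p-2<2$, \eqref{coercive} shows that $m(c)>-\infty$ and that minimizing sequences are bounded in $H^1(\R^2)$. Taking $t$ small in \eqref{scale1} shows that $m(c)<0$.

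\begin{lem}\label{ratio}
Assume $0<a<c\le4\pi$. Then $E(u)>\dfrac ac\,m(c)$ for every $u\in S(a)$.
\end{lem}

\begin{proof}
Let $\theta:=c/a>1$, $X:=\nabla u$ and $Y:=iA(u)u$. By \eqref{scale2}, $u^\theta\in S(c)$ and
$$
2\big(\theta E(u)-E(u^\theta)\big)=\theta\|X+Y\|_2^2-\|X+\theta Y\|_2^2
=(\theta-1)\big(\|X\|_2^2-\theta\|Y\|_2^2\big),
$$
which is \eqref{key}. By Lemma \ref{hardy}, and because $X\neq0$,
$$
\theta\|Y\|_2^2\le\frac{ac}{16\pi^2}\|X\|_2^2<\|X\|_2^2 .
$$
Hence $\theta E(u)>E(u^\theta)\ge m(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\{u_n\}\subset S(c)$ be a minimizing sequence. It is bounded in $H^1(\R^2)$, and $\frac\lambda p\|u_n\|_p^p\ge-E(u_n)\to-m(c)>0$. Since $E$ is invariant under translations, (b) allows us to assume that $u_n\to u\ne0$ weakly in $H^1(\R^2)$ and a.e. Put $a:=\|u\|_2^2\in(0,c]$ and $w_n:=u_n-u$. By (c) and Lemma \ref{split},
\begin{align}\label{decomp}
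\|w_n\|_2^2\to c-a,\qquad E(w_n)\to m(c)-E(u).
\end{align}

If $a<c$, then Lemma \ref{ratio} applies to $u$ and, for large $n$, to $w_n$. This gives
$$
m(c)=E(u)+\lim_{n\to\infty}E(w_n)>\frac ac\,m(c)+\frac{c-a}c\,m(c)=m(c),
$$
which is absurd. Hence $a=c$. It follows that $E(u)\ge m(c)$ and that $w_n\to0$ in $L^2$, and so in $L^p$ by (a). Now \eqref{decomp} yields
$$
\lim_{n\to\infty}\tfrac12\|Dw_n\|_2^2=m(c)-E(u)\le0 .
$$
Thus $E(u)=m(c)$, and $w_n\to0$ in $H^1(\R^2)$ by \eqref{coercive}. By Lemma \ref{EL}, $u$ solves \eqref{system}-\eqref{mass}.
\end{proof}

\section{The mass supercritical case}\label{sup}

In this section $p>4$. Following Weinstein \cite{We}, and \cite{ALN} for the magnetic problem with $p=4$, we consider the quotient
$$
W(u):=\frac{\|u\|_p^p}{\|Du\|_2^{p-2}},\qquad \kappa(c):=\sup_{u\in S(c)}W(u).
$$
By \eqref{coercive}, $0<\kappa(c)<\infty$.

\begin{lem}\label{ratio2}
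Assume $0<a<c\le4\pi/(p-2)$. Then $W(u)<\kappa(c)$ for every $u\in S(a)$.
\end{lem}

\begin{proof}
Let $\theta:=c/a$. By \eqref{scale2} and Lemma \ref{hardy},
$$
\|Du^\theta\|_2=\|Du+i(\theta-1)A(u)u\|_2\le\Big(1+\frac{c-a}{4\pi}\Big)\|Du\|_2 .
$$
Since $(1+\frac{c-a}{4\pi})^{p-2}\le e^{(c-a)/c}=e^{1-1/\theta}<\theta$, we get $W(u)<W(u^\theta)\le\kappa(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
We first show that $\kappa:=\kappa(c)$ is attained. By \eqref{scale1}, there are $u_n\in S(c)$ with $\|Du_n\|_2=1$ and $\|u_n\|_p^p\to\kappa$. By \eqref{coercive} and (b), we may assume that $u_n\to u\ne0$ weakly in $H^1(\R^2)$ and a.e. Put $w_n:=u_n-u$, $\tau:=\|Du\|_2^2>0$ and $s:=(p-2)/2>1$. Lemma \ref{split} gives $\|Dw_n\|_2^2\to1-\tau$, so $\tau\le1$. By (c), $\|w_n\|_2^2<c$ for large $n$. Hence (c) and Lemma \ref{ratio2} give
$$
\kappa=\|u\|_p^p+\lim_{n\to\infty}\|w_n\|_p^p
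\le W(u)\tau^s+\kappa(1-\tau)^s\le W(u)\tau+\kappa(1-\tau).
$$
Thus $W(u)\ge\kappa$. As $\|u\|_2^2\le c$, Lemma \ref{ratio2} forces $u\in S(c)$, and $u$ is a maximizer.

Let $\mu:=\lambda(p-2)/p$. By \eqref{scale1}, each curve $t\mapsto v_t$ in $S(c)$ meets $\mathcal M(c)$, and $W$ is constant along it. So we may assume $u\in\mathcal M(c)$. For $v\in\mathcal M(c)$, the relation $\|Dv\|_2^2=\mu\|v\|_p^p$ gives
$$
E(v)=\frac{p-4}{2(p-2)}\big(\mu W(v)\big)^{-\frac2{p-4}},\qquad
(\log W)'(v)=-\frac{p-2}{\|Dv\|_2^2}\,E'(v).
$$
Therefore $E(u)=\gamma(c)$ and $u$ is a critical point of $E$ on $S(c)$. By Lemma \ref{EL}, it is a solution.

To see that $u$ is a ground state, we check that every solution $v\in S(c)$ lies in $\mathcal M(c)$. This is the usual Pohozaev identity, cf.\ \cite{BHS,GZ}. By \eqref{young}, the fields of $v$ satisfy $A\in L^\infty$ and $A_0,\nabla A\in L^3$. Hence $v\in H^2(\R^2)$ and $Dv\in H^1(\R^2)$. From \eqref{system} and $D_1D_2-D_2D_1=-\frac i2|v|^2$ we get, for $l=1,2$,
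$$
\sum_{k=1}^2\partial_k\re\big(\overline{D_kv}\,D_lv\big)
=\partial_l\Big(\frac12|Dv|^2+\frac12(A_0+\alpha)|v|^2-\frac\lambda p|v|^p\Big).
$$
The functions being differentiated are integrable. Test with $x_l\chi(x/R)$, where $\chi\in C_0^\infty(\R^2)$ equals $1$ near the origin, sum over $l$, and let $R\to\infty$. The result is $\int(A_0+\alpha)|v|^2\,dx=\frac{2\lambda}p\|v\|_p^p$. Testing the first line of \eqref{system} with $v$ then gives $\|Dv\|_2^2=\mu\|v\|_p^p$, as required.
\end{proof}

\end{document}
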